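\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bF}{{\bf F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\quinv}{\mathrm{quinv}}

\begin{document}

\title[Minimality and positivity for Zamolodchikov-Faddeev algebra]
{Minimality and positivity of $q$-boson representations\\
of Zamolodchikov-Faddeev algebra for $U_q(A^{(1)}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}
We give a factorized $q$-boson representation of the Zamolodchikov-Faddeev
algebra for the stochastic $R$ matrix of $U_q(A^{(1)}_n)$ with arbitrary spins
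and spectral parameter. Its trace is a sum over tableaux. This proves a
positivity conjecture of Kuniba and Okado on the associated zero range process,
in the smallest polynomial normalization.
For $0<q<1$ we show that $n(n-1)/2$ is the least number of $q$-bosons in any
matrix product formula of linear growth. At $q=0$, in contrast, polynomials in
$n-1$ variables suffice, and this size is again optimal.

\section{Introduction}\label{sec:intro}

The stationary state of an integrable Markov process on a ring is often the
trace of a product of operators, one for each site. Behind such a matrix product
formula lies a representation of the Zamolodchikov-Faddeev (ZF) algebra, the
quadratic algebra whose structure constants are the entries of the $R$ matrix.
For $n$ species of particles, the operators constructed in
\cite{EFM,PEM,CDW,KO,KOS} all act on $n(n-1)/2$ copies of a $q$-boson Fock
space. These copies count the customers waiting in a system of queues
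\cite{EFM,Mar}.

Our starting point is the theorem of Kuniba and Okado \cite[Th.1]{KO}.
They found such a representation for the stochastic $R$ matrix of \cite{KMMO}
at the special spectral parameter where its entries are single products, and
deduced a matrix product formula for the $U_q(A^{(1)}_n)$-zero range process.
In \cite[Ex.4]{KO} they conjectured that the stationary probabilities can be
normalized to be polynomials in $q,-\mu_1,\ldots,-\mu_L$ with nonnegative
integer coefficients, where $\mu_i$ is the parameter of site $i$.
Later Aggarwal, Nicoletti and Petrov \cite{ANP} constructed stationary measures
for the fully fused weights by queue vertex models, and Ayyer and Kuniba
\cite{AK} represented the ZF algebra for sites of any finite capacity.
For the $q$-boson process, which is a limit $\mu_i\to0$, Ayyer, Mandelshtam and
Martin \cite{AMM} obtained a tableau formula with positive coefficients.
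To our knowledge the conjecture has remained open, and it has not been known
whether $n(n-1)/2$ $q$-bosons are needed.

We settle both questions. The tool is the formula
\begin{align*}
X_\alpha(x,y)=g_\alpha(x,y)\,Q(x)K_\alpha Q(y)^{-1},
\end{align*}
in which $Q(x)$ is a product of $n-1$ $q$-exponentials. It satisfies the ZF
algebra for the full $R$ matrix (Theorem \ref{th:zf}), and at $y=1$ it is
conjugate to the operator of \cite{KO}. The existence of some representation in
this generality is implicit in \cite{ANP}. What is added at this step is the
closed form, together with a short proof.

The main results are the following three.
First, the trace is a sum over tableaux (Theorem \ref{th:trace}). The resulting
polynomials have nonnegative coefficients in $q,x_i,-y_i$ and no common factor,
so the conjecture holds in the smallest normalization (Theorem \ref{th:pos}).
Second, at $q=0$ the whole trace is carried by a subrepresentation on
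polynomials in only $n-1$ variables (Theorem \ref{th:zero}).
Third, we determine the growth of the rank of the stationary state across a cut
of the ring. The exponent is $n(n-1)$ for $0<q<1$ and $2(n-1)$ for $q=0$
(Theorem \ref{th:min}). Consequently, for $0<q<1$, no formula of linear growth
has fewer than $n(n-1)/2$ $q$-bosons, whether or not it comes from the ZF
algebra.

Section \ref{sec:R} fixes the $R$ matrix, and Section \ref{sec:zf} constructs
the representation. Section \ref{sec:zrp} treats the zero range process and
positivity. Section \ref{sec:size} concerns the size of representations, and
Section \ref{sec:sum} summarizes. The commutativity of $Q(x)$ is proved in
Appendix \ref{ap:comm} and the lower bounds in Appendix \ref{ap:low}.

We take $0\le q<1$ and $0^0=1$, and write $\theta(P)\in\{0,1\}$ for the truth
value of $P$. We put
\begin{align*}
(z)_k=\prod_{j=0}^{k-1}(1-q^jz),\quad
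(x|y)_k=\prod_{j=0}^{k-1}(x-q^jy),\quad
E(z)=\sum_{k\ge0}\frac{z^k}{(q)_k}.
\end{align*}
Recall that $E(xz)E(yz)^{-1}=\sum_k (x|y)_kz^k/(q)_k$, and that
$E(A+B)=E(B)E(A)$ if $AB=qBA$.
Arrays in $\Z_{\ge0}^n$ are ordered componentwise, $|\alpha|=\sum_i\alpha_i$,
and $\varepsilon_1,\ldots,\varepsilon_n$ are the unit vectors.
The notation $f\asymp g$ means that $f/g$ stays between two positive constants
as $N\to\infty$.

\section{Stochastic $R$ matrix with spectral parameter}\label{sec:R}

For $\alpha,\beta\in\Z_{\ge0}^n$ set
\begin{align*}
\varphi(\alpha,\beta)=\sum_{i<j}\alpha_i\beta_j,\qquad
g_\alpha(x,y)=\frac{(x|y)_{|\alpha|}}{\prod_i(q)_{\alpha_i}}.
\end{align*}
The $q$-Hahn weight of \cite{KMMO} vanishes unless $0\le\gamma\le\beta$, in
which case it is
\begin{align*}
\Phi_q(\gamma|\beta;\lambda,\mu)=q^{\varphi(\beta-\gamma,\gamma)}
\Bigl(\frac{\mu}{\lambda}\Bigr)^{|\gamma|}
\frac{(\lambda)_{|\gamma|}(\mu/\lambda)_{|\beta|-|\gamma|}}{(\mu)_{|\beta|}}
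\prod_{i=1}^n\frac{(q)_{\beta_i}}{(q)_{\gamma_i}(q)_{\beta_i-\gamma_i}}.
\end{align*}
Its sum over $\gamma$ is $1$. We shall use it in the form
\begin{align}\label{phig}
\Phi_q\Bigl(\gamma\Big|\beta;\frac yz,\frac yx\Bigr)
=q^{\varphi(\beta-\gamma,\gamma)}
\frac{g_{\beta-\gamma}(x,z)\,g_\gamma(z,y)}{g_\beta(x,y)},
\end{align}
which also makes sense at $y=0$.
Given generic pairs $(x_1,y_1)$ and $(x_2,y_2)$, define
\begin{align}\label{R}
\mathcal{R}^{\beta,\alpha}_{\gamma,\delta}
=\theta(\alpha+\beta=\gamma+\delta)\sum_{\rho\le\beta,\ \rho\le\delta}
\Phi_q\Bigl(\beta-\rho\Big|\alpha+\beta-\rho;
\frac{y_2}{y_1},\frac{y_2}{x_1}\Bigr)
\Phi_q\Bigl(\rho\Big|\delta;\frac{y_1}{x_2},\frac{y_1}{x_1}\Bigr).
\end{align}
This is the stochastic $R$ matrix of \cite{KMMO} in the factorized form of
Bosnjak and Mangazeev \cite[Secs.5, 7]{BM}, whose $q^2$ is our $q$.
Symmetric tensors of degrees $l_1,l_2$ correspond to $y_i/x_i=q^{-l_i}$, and
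$x_2/x_1$ is the spectral parameter up to a power of $q$.
For $y_1=y_2=1$ only $\rho=\beta$ contributes. Then (\ref{R}) is the matrix
$\mathcal{S}(\lambda,\mu)$ treated in \cite{KO}, with $\lambda=1/x_2$ and
$\mu=1/x_1$.

\section{Factorized representation of Zamolodchikov-Faddeev algebra}
\label{sec:zf}

\subsection{$q$-bosons}
The $q$-boson algebra $\mathcal{B}$ has generators $\bb,\bc,\bk$ and relations
\begin{align*}
\bk\bb=q\bb\bk,\qquad \bc\bk=q\bk\bc,\qquad
\bb\bc=1-\bk,\qquad \bc\bb=1-q\bk.
\end{align*}
It acts on the Fock space $F=\bigoplus_{m\ge0}\C|m\rangle$ by
$\bb|m\rangle=|m+1\rangle$, $\bc|m\rangle=(1-q^m)|m-1\rangle$ and
$\bk|m\rangle=q^m|m\rangle$.
Take commuting copies $\bb_{i,j},\bc_{i,j},\bk_{i,j}$ for $1\le i\le j\le n-1$.
We call $j$ the {\em layer} and $i$ the {\em species}, and refer to layer $n-1$
as the last layer. Put
\begin{align*}
\deg\bb_{i,j}=-\deg\bc_{i,j}=j-i+1,\qquad \deg\bk_{i,j}=0.
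\end{align*}
The space $\bF=F^{\otimes n(n-1)/2}$ has finite-dimensional graded pieces
$\bF_e$, with $\bF_0$ spanned by the vacuum $|0\rangle$. Our operators are
series of homogeneous elements whose degrees are bounded below.

For $1\le i\le j\le n$ define
\begin{align*}
K^{(j)}_i=\bk_{1,j-1}\cdots\bk_{i-1,j-1}\bc_{i,j-1},\qquad
U_j=\sum_{i=1}^jK^{(j)}_i\bb_{i,j},\qquad
Q_j(x)=E(xU_1)\cdots E(xU_j).
\end{align*}
Here $\bc_{j,j-1}=1$, $Q_0=1$, and $\bb_{i,n}=u_i$ are central indeterminates.
The operators $K^{(j)}_i$ and the summands of $U_j$ are taken from \cite{KO}.
For $j<n$ the element $U_j$ has degree $1$. One has
$K^{(j)}_iK^{(j)}_l=qK^{(j)}_lK^{(j)}_i$ for $i<l$. Hence, writing
\begin{align*}
Q(x)=Q_{n-1}(x),\qquad K_i=K^{(n)}_i,\qquad
K_\alpha=K_n^{\alpha_n}\cdots K_1^{\alpha_1},
\end{align*}
we have $K_\alpha K_\beta=q^{\varphi(\alpha,\beta)}K_{\alpha+\beta}$.
A prime on $Q$, $K$, $X$ and related objects indicates their version of rank
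$n-1$, which does not involve the last layer.

\begin{lemma}\label{le:comm}
For $1\le j\le n$ there is an element $C_j$, independent of $x$ and $y$, such
that
\begin{align}\label{pent}
Q_j(x)Q_{j-1}(y)=Q_{j-1}(x)Q_{j-1}(y)E(xyC_j)E(xU_j).
\end{align}
Moreover $Q_j(x)Q_j(y)=Q_j(y)Q_j(x)$.
\end{lemma}
The proof is in Appendix \ref{ap:comm}.

\subsection{The representation}

\begin{theorem}\label{th:zf}
The operators $X_\alpha(x,y)=g_\alpha(x,y)Q(x)K_\alpha Q(y)^{-1}$ satisfy the
ZF algebra
\begin{align}\label{zf}
X_\alpha(x_1,y_1)X_\beta(x_2,y_2)=\sum_{\gamma,\delta}
\mathcal{R}^{\beta,\alpha}_{\gamma,\delta}\,
X_\gamma(x_2,y_2)X_\delta(x_1,y_1).
\end{align}
\end{theorem}
\begin{proof}
The $q$-multinomial theorem gives
$U_n^k/(q)_k=\sum_{|\alpha|=k}u^\alpha K_\alpha/\prod_i(q)_{\alpha_i}$.
Therefore
\begin{align}\label{gen}
\sum_\alpha u^\alpha X_\alpha(x,y)=Q_n(x)Q_n(y)^{-1}.
\end{align}
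We obtain a splitting rule and a merging rule:
\begin{align}
X_{\alpha-\gamma}(x,z)X_\gamma(z,y)
&=\Phi_q\Bigl(\gamma\Big|\alpha;\frac yz,\frac yx\Bigr)X_\alpha(x,y),
\label{split}\\
\sum_{\gamma\le\alpha}X_\gamma(z,y)X_{\alpha-\gamma}(x,z)&=X_\alpha(x,y).
\label{merge}
\end{align}
The first is immediate from (\ref{phig}); it extends the auxiliary condition
used in \cite{KO}. The second follows from (\ref{gen}) and the commutativity of
$Q_n$.

Expand $X_\beta(x_2,y_2)$ by (\ref{merge}) with $z=y_1$ and apply
(\ref{split}). The left side of (\ref{zf}) becomes
\begin{align*}
\sum_{\rho\le\beta}
\Phi_q\Bigl(\beta-\rho\Big|\alpha+\beta-\rho;
\frac{y_2}{y_1},\frac{y_2}{x_1}\Bigr)
X_{\alpha+\beta-\rho}(x_1,y_2)X_\rho(x_2,y_1).
\end{align*}
Now expand $X_{\alpha+\beta-\rho}(x_1,y_2)$ by (\ref{merge}) with $z=x_2$ and
apply (\ref{split}) again. The result is the right side of (\ref{zf}).
\end{proof}

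Formula (\ref{gen}) in rank $n-1$, with $u_i=\bb_{i,n-1}$, reads
\begin{align}\label{rec}
Q(y)^{-1}Q(x)=Q(x)Q(y)^{-1}=\sum_{\beta\in\Z_{\ge0}^{n-1}}X'_\beta(x,y)\bb^\beta,
\qquad \bb^\beta=\prod_i\bb_{i,n-1}^{\beta_i}.
\end{align}

\begin{remark}
The operator $X^{\rm KO}_\alpha(\mu)$ of \cite{KO} is defined by the recursion
$X^{\rm KO}_\alpha=g_\alpha(1/\mu,1)\sum_\beta
(X^{\rm KO}_\beta)'\,\bb^\beta K_\alpha$.
By (\ref{rec}) and induction it equals $GX_\alpha(1/\mu,1)G^{-1}$ with
$G=Q_1(1)^{-1}\cdots Q_{n-1}(1)^{-1}$.
So \cite[Th.1]{KO} is the case $y_1=y_2=1$ of Theorem \ref{th:zf}.
\end{remark}

\section{Positivity in $U_q(A^{(1)}_n)$-zero range process}\label{sec:zrp}

\subsection{The process}
A configuration is $\sigma=(\sigma_i)_{i\in\Z_L}$, where $\sigma_{i,a}\ge0$ is
the number of particles of species $a$ at site $i$. Its {\em content} is
$m=\sum_i\sigma_i\in\Z^n_{\ge0}$. We consider {\em basic} contents, meaning
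that all $m_a\ge1$, and put
\begin{align*}
N_0=0,\qquad N_r=m_1+\cdots+m_r,\qquad M=N_1+\cdots+N_n.
\end{align*}

Choose parameters with $0\le y_i<z<x_i$ for all $i$. In one time step each site
$i$ independently sends $\gamma_i\le\sigma_i$ to site $i+1$ with probability
$\Phi_q(\gamma_i|\sigma_i;y_i/z,y_i/x_i)$. Then $y=(y_i)$ is replaced by
$\tilde y=(y_{i-1})$. Travelling parameters of this kind were introduced by
Korotkikh \cite{Kor}. The $U_q(A^{(1)}_n)$-zero range process of
\cite{KMMO,KO} is the case
\begin{align}\label{spec}
y_i=1,\qquad x_i=1/\mu_i,\qquad z=1/\lambda.
\end{align}
For $q>0$ any single particle can hop alone, so the process (\ref{spec}) has a
unique stationary distribution for each content.

\subsection{Tableau formula}
A {\em tableau} is an array $T_{r,p}\in\Z_L$ with $1\le r\le n$ and
$1\le p\le N_r$. Column $p$ has species $a$ if $N_{a-1}<p\le N_a$. Placing a
particle of that species at site $T_{n,p}$, for each $p$, gives a configuration
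$\sigma(T)$. Set $T_{r-1,p}=1$ for $p>N_{r-1}$. Let $\quinv(T)$ be the number
of triples $(r,p,p')$ with $p<p'\le N_r$ such that $T_{r,p'}$ comes strictly
before $T_{r,p}$ in the list
\begin{align}\label{list}
T_{r-1,p}-1,\quad T_{r-1,p}-2,\quad\ldots,\quad T_{r-1,p}-L.
\end{align}
This is the queue inversion statistic of \cite{AMM}. With $\omega_{r,i}$ the
number of entries $i$ in row $r$, define
\begin{align}\label{psi}
\Psi(\sigma;x,y)=\sum_{T:\ \sigma(T)=\sigma}q^{\quinv(T)}
\prod_{r=1}^n\prod_{i\in\Z_L}(x_i|y_{i-n+r})_{\omega_{r,i}}.
\end{align}
It is homogeneous of degree $M$ in $(x,y)$. At $y=0$ it is the formula of
\cite{AMM}.

\begin{theorem}\label{th:trace}
For every configuration $\sigma$ of basic content $m$,
\begin{align}\label{mp}
\Tr_{\bF}\bigl(X_{\sigma_1}(x_1,y_1)\cdots X_{\sigma_L}(x_L,y_L)\bigr)
=\frac{\Psi(\sigma;x,y)}
{\prod_{r=1}^n(q)_{N_r}\prod_{1\le a<r\le n}(1-q^{N_r-N_a})}.
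\end{align}
One step of the process takes $\Psi(\,\cdot\,;x,y)$ to
$\Psi(\,\cdot\,;x,\tilde y)$. In particular $\Psi$ is stationary when the $y_i$
are equal. Its total mass is
\begin{align}\label{Z}
\sum_\sigma\Psi(\sigma;x,y)=\prod_{r=1}^n\mathcal{Z}_{N_r},\qquad
\sum_{N\ge0}\frac{\mathcal{Z}_Nt^N}{(q)_N}=\prod_{i}\frac{E(tx_i)}{E(ty_i)}.
\end{align}
\end{theorem}
\begin{proof}
Expand the product into monomials. A monomial contributes to the trace only if
it has equally many $\bb_{i,j}$ and $\bc_{i,j}$ for each $(i,j)$. Working down
from the last layer, we see that $K^{(j)}_i$ must then occur exactly $m_i$
times, for all $i\le j\le n$. So finitely many monomials contribute, and each
contains every $\bk_{i,j}$, through $K^{(j+1)}_{j+1}$. Hence the trace
converges and is cyclic.

We need one elementary sum. Fix row $r-1$, and sum $q$ to the number of triples
$(r,p,p')$ over all rearrangements of row $r$. If the multiplicities are
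$\omega_i$, the result is
\begin{align}\label{multi}
(q)_{\omega_1+\cdots+\omega_L}\Big/\prod_i(q)_{\omega_i}.
\end{align}
The same holds for a final segment of a row. This follows by induction from
$\sum_iq^{\omega_1+\cdots+\omega_{i-1}}(1-q^{\omega_i})
=1-q^{\omega_1+\cdots+\omega_L}$, which is valid for any ordering of the sites.
Summing (\ref{psi}) over the rows $n,n-1,\ldots,1$ in turn gives (\ref{Z}).
Formula (\ref{multi}) also gives (\ref{mp}) for $n=1$.

Let $n\ge2$. Move each $Q(y_i)^{-1}$ to site $i+1$ and use (\ref{rec}).
The left side of (\ref{mp}) becomes
\begin{align}\label{step}
\prod_ig_{\sigma_i}(x_i,y_i)\sum_\tau
\Tr\Bigl(\prod_iX'_{\tau_i}(x_i,\tilde y_i)\Bigr)
\prod_{a=1}^{n-1}\Tr_F\Bigl(\prod_i
\bb^{\tau_{i,a}}\bk^{\sigma_{i,a+1}+\cdots+\sigma_{i,n}}\bc^{\sigma_{i,a}}\Bigr),
\end{align}
where $\tau$ has content $(m_1,\ldots,m_{n-1})$. By induction the first trace
is a sum over the rows $1,\ldots,n-1$ of a tableau. Fix these rows. Row $n-1$
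labels the letters $\bb$ in the remaining traces by $p=1,\ldots,N_{n-1}$,
letter $p$ standing at site $T_{n-1,p}$.

Remove these letters in the order $p=1,2,\ldots$, by the usual queueing
procedure (cf.\ \cite{Mar}). Move letter $p$ to the left once around its trace,
using $\bk\bb=q\bb\bk$ and $\bc\bb=q\bb\bc+(1-q)$. It visits the sites in the
order (\ref{list}) with $r=n$, and at each site it meets the $\bc$'s before the
$\bk$'s. The term in which it survives is the original trace times
$q^{N_n-p+1}$. In the other terms it cancels a $\bc$ at some site, which we
call $T_{n,p}$. If $\rho$ letters $\bc$ remain at that site, the total
coefficient of this event is $1-q^\rho$, times $q$ to the number of letters
$\bc$ and $\bk$ remaining at the sites already passed. That number is the
number of triples $(n,p,p')$ counted by $\quinv$.

The factors $1-q^\rho$ multiply to $\prod_i\prod_{a<n}(q)_{\sigma_{i,a}}$. The
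denominators $1-q^{N_n-p+1}$ multiply to $(q)_{N_n}/(q)_{m_n}$. At the end we
are left with the traces $\Tr_F\,\bk^{N_n-N_a}=(1-q^{N_n-N_a})^{-1}$.
Including the factors $g_{\sigma_i}$, each choice of
$T_{n,1},\ldots,T_{n,N_{n-1}}$ thus carries its power of $q$ times
\begin{align*}
\frac{\prod_i(x_i|y_i)_{|\sigma_i|}}{(q)_{N_n}\prod_{a<n}(1-q^{N_n-N_a})}
\cdot\frac{(q)_{m_n}}{\prod_i(q)_{\sigma_{i,n}}}.
\end{align*}
By (\ref{multi}) the last fraction is the sum over the remaining $m_n$ entries
of row $n$. This proves (\ref{mp}).

Finally, multiply the trace by the probability of the moves $(\gamma_i)$.
By (\ref{split}) and cyclicity the result is
$\Tr\prod_iX_{\gamma_{i-1}}(z,y_{i-1})X_{\sigma_i-\gamma_i}(x_i,z)$.
Sum over $\sigma$ and $\gamma$ with
$\hat\sigma_i=\sigma_i-\gamma_i+\gamma_{i-1}$ fixed. By (\ref{merge}) we get
$\Tr\prod_iX_{\hat\sigma_i}(x_i,\tilde y_i)$.
\end{proof}

\subsection{Positivity in the smallest normalization}

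\begin{theorem}\label{th:pos}
Fix $L\ge2$ and a basic content $m$.
\begin{enumerate}
\item[(i)] The polynomials $\Psi(\sigma;x,y)$ lie in $\Z_{\ge0}[q,x,-y]$ and
have no common factor other than $\pm1$. They remain coprime after setting all
$y_i=0$, or all $y_i=1$.
\item[(ii)] The stationary probabilities of the process (\ref{spec}) are
proportional to
\begin{align*}
\mathbb{P}(\sigma)=(-1)^{(L-1)M}(\mu_1\cdots\mu_L)^M\,\Psi(\sigma;1/\mu,1).
\end{align*}
These lie in $\Z_{\ge0}[q,-\mu_1,\ldots,-\mu_L]$ and have no common factor
other than $\pm1$.
\item[(iii)] If all $\mu_i$ equal $\mu$, then
$\mu^M\Psi(\sigma;1/\mu,1)\big/\prod_{r}(\mu)_{\lceil N_r/L\rceil}$
lies in $\Z_{\ge0}[q,-\mu]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Positivity is visible in (\ref{psi}). Let $G$ be a common factor at $y=0$.
It is homogeneous in $x$, say of degree $e$, and it divides the sum (\ref{Z}).
In that sum $x_1^M$ and $x_2^M$ have coefficient $1$. So $x_1^e$ and $x_2^e$
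have coefficient $\pm1$ in $G$.

Let $\sigma^*$ have all particles of species $a$ at site $a\bmod L$. We claim
that exactly one tableau has $\sigma(T)=\sigma^*$ and $\quinv(T)=0$. Suppose
that row $r$ has the entry $a+s$ in all columns of species $a$, for every
$a\le r$, as row $n$ does with $s=0$. If column $p$ has species $a<r$, then a
later column has the entry $a+s+1$. This entry precedes $a+s$ in (\ref{list})
unless the list starts at $a+s$. So $T_{r-1,p}=a+s+1$ is forced, and with this
choice row $r$ has no queue inversion. The claim follows by descending
induction on $r$. Thus $\Psi(\sigma^*;x,0)$ is a monomial at $q=0$, and so is
its factor $G|_{q=0}$. This forces $e=0$ and $G=\pm1$.

For general $y$, and for $y_i=1$, the part of $\Psi$ of top degree in $x$ is
$\Psi|_{y=0}$. The top part of a common factor is therefore $\pm1$, and so is
the factor itself.

(ii) At (\ref{spec}) a monomial $x^a(-y)^b$ of $\Psi$ contributes
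$\prod_i(-\mu_i)^{M-a_i}$ to $\mathbb{P}$. By (i) a common factor is a monomial
in the $\mu_i$, up to sign. But $\Psi$ contains $x_i^M$ when all particles are
at site $i$, so $\mu_i$ is not a common factor.

(iii) Here $\mu^M\Psi=\sum_Tq^{\quinv(T)}\prod_{r,i}(\mu)_{\omega_{r,i}}$, and
every row has some $\omega_{r,i}\ge\lceil N_r/L\rceil$.
\end{proof}

Part (ii) proves the conjecture of \cite{KO}. It also shows that every
normalization by polynomials in $q$ and the $\mu_i$ is a polynomial multiple of
$\mathbb{P}$.

\begin{example}
Let $L=2$ and $m=(1,1,1)$, and list the species at each site. Then
\begin{align*}
\Psi(\emptyset,123)&=(x_2|y_2)_3\,\mathcal{Z}_1\mathcal{Z}_2,\\
\Psi(1,23)&=(x_1-y_1)(x_2|y_2)_2\,\mathcal{Z}_2\,
\bigl(q^2(x_1-y_2)+x_2-y_1\bigr).
\end{align*}
At (\ref{spec}) their ratio agrees with \cite[Ex.4]{KO}. For $\mu_1=\mu_2=\mu$
the normalization in (iii) turns them into
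$2(1-q^2\mu)(3+q-\mu(1+3q))$ and $(1+q^2)(1-\mu)(3+q-\mu(1+3q))$.
These are exactly the polynomials displayed there.
\end{example}

\section{Minimal size of representations}\label{sec:size}

\subsection{Reduction at $q=0$}
Let $\mathcal{P}=\C[z_1,\ldots,z_{n-1}]$ and
$\mathcal{P}'=\C[z_1,\ldots,z_{n-2}]$. Let $Q(x)=\sum_kh_kx^k$ act on
$\mathcal{P}$ as multiplication by $\prod_{j<n}(1-xz_j)^{-1}$. Since $h_k$ is
monic of degree $k$ in $z_{n-1}$, we have
$\mathcal{P}=\bigoplus_kh_k\mathcal{P}'$. Starting from $K_1=1$ on $\C$ for
$n=1$, we can therefore define $K_1,\ldots,K_n$ on $\mathcal{P}$ by
\begin{align}\label{K0}
K_iQ(x)f=xQ(x)K'_if\quad(i<n),\qquad
K_nQ(x)f=Q'(x)f\qquad(f\in\mathcal{P}').
\end{align}

\begin{theorem}\label{th:zero}
At $q=0$, the space $\mathcal{P}$ with these operators is isomorphic to a
graded subspace $W\subset\bF$ invariant under all $K_i$ and all coefficients of
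$Q(x)$. In particular the operators $X_\alpha(x,y)$ built from them satisfy
(\ref{zf}). The matrix product formula (\ref{mp}) holds with
$\Tr_{\mathcal{P}}$ in place of $\Tr_{\bF}$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $\bF'\subset\bF$ be
the subspace with empty last layer. It is the Fock space of rank $n-1$, and it
contains $W'$. At $q=0$ each $\bk$ projects onto $|0\rangle$, so $K_n$ projects
$\bF$ onto $\bF'$. Also
\begin{align}\label{Q0}
Q(x)=Q'(x)\sum_\beta x^{|\beta|}K'_\beta\bb^\beta.
\end{align}
Write $h_k$ also for the coefficients of this series, and put
$W=\sum_kh_kW'$.

Let $f\in\bF'$ and $i<n$. Then $K_i$ kills $\bb^\beta f$ unless $i$ is the
least species in $\beta$. In that case it removes one $\bb_{i,n-1}$, and
$K'_\beta=K'_{\beta-\varepsilon_i}K'_i$. Since $K'_\gamma K'_i=0$ whenever
$\gamma$ contains a species less than $i$, the relations (\ref{K0}) hold for
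$f\in\bF'$. Next, $E(z)=(1-z)^{-1}$ gives
$(x-y)E(xU)E(yU)=xE(xU)-yE(yU)$. With (\ref{pent}) for $j=n-1$ this yields
\begin{align}\label{QQ}
(x-y)Q(x)Q(y)=xQ(x)Q'(y)-yQ(y)Q'(x).
\end{align}
By (\ref{K0}) and (\ref{QQ}), $W$ is invariant. The identity (\ref{QQ}) also
holds on $\mathcal{P}$, so $h_kf\mapsto h_kf$ is an intertwiner from
$\mathcal{P}$ onto $W$.

For $f\in\bF'$ the vector $h_kf$ has at most $k$ quanta in the last layer, and
its component with exactly $k$ is $U_{n-1}^kf$. The operator $U_{n-1}^k$ moves
quanta from layer $n-2$ to the last layer, least species first, and creates
quanta of species $n-1$ once layer $n-2$ is empty. So it sends distinct basis
vectors of $\bF'$ to distinct basis vectors, and the intertwiner is injective.
The same argument applies to $h_1^kf$. Comparing dimensions, we also get
\begin{align}\label{WH}
W=\bigoplus_{k\ge0}h_1^kW'.
\end{align}

It remains to compare traces. Let $A$ be a product of $h_k$'s and $K_i$'s that
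has degree $0$ and contains every $K_i$. We claim that $A$ has the same trace
on $W_e$ as on $\bF_e$, for every $e$. A cyclic rotation only shifts $e$, so we
may assume that $A$ begins with $K_n$. As $K_n$ projects $W$ onto $W'$, the two
traces may be computed on $W'_e$ and $\bF'_e$. By (\ref{Q0}), $A$ acts on
$\bF'$ as a linear combination of products of $h'_k$'s and $K'_i$'s. Each of
these contains every $K'_i$, because each $\bc_{i,n-1}$ must be matched by a
$\bb_{i,n-1}$. The claim follows by induction.
\end{proof}

For $n=3$ a solution of the totally asymmetric exclusion process on a twofold
tensor product goes back to \cite{MMR}.

\subsection{Optimality}
Let $n\ge2$ and take the homogeneous chain $x_i=x$, $y_i=y$. A {\em word} in
the letters $0,1,\ldots,n$ stands for a configuration with at most one particle
at each site. Put $X_0=X_{(0,\ldots,0)}(x,y)$ and $X_i=X_{\varepsilon_i}(x,y)$,
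and let $X_w$ be the product along the word $w$.

Consider matrices $(\Psi(vw))_{v,w}$ in which $v$ runs over the words of one
fixed length $\le N$ and one fixed basic content, and $w$ runs over all words
of length $\le N$. Let $\varrho(N)$ be the largest rank of such a matrix. The
length and content of $vw$ depend only on the column, so $\varrho(N)$ does not
depend on how the stationary states are normalized. Ranks of this kind were
used to study finite-dimensional matrix products in \cite{HS}.

Grade $\mathcal{B}^{\otimes d}$ by arbitrary integers
$\deg\bb_p=-\deg\bc_p$, with $\deg\bk_p=0$. A series $\sum_{s\ge s_0}Y^{(s)}$
of homogeneous elements has {\em linear growth} if $Y^{(s)}$ is a linear
combination of products of $O(1+|s|)$ generators. Every finite sum has linear
growth, and so do our operators and those of \cite{KO}.
A {\em $d$-boson formula} consists of series $Y_0,\ldots,Y_n$ of linear growth
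and a linear functional on the degree zero part, such as the Fock trace, with
the following property. For each word $w$ of basic content, the value of the
functional on $Y_w$ is $\Psi(w)$ times a nonzero constant depending only on the
length and content of $w$. No relations among the $Y_i$ are assumed. Some
restriction on growth is natural, since $F^{\otimes d}\simeq F$ as vector
spaces.

\begin{theorem}\label{th:min}
\begin{enumerate}
\item[(i)] If $0<q<1$ and $x\neq y$, then $\varrho(N)\asymp N^{n(n-1)}$. The
least $d$ for which a $d$-boson formula exists is $n(n-1)/2$.
\item[(ii)] If $q=0$ and $0\le y<x$, then $\varrho(N)\asymp N^{2(n-1)}$. Every
$d$-boson formula has $d\ge n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that a $d$-boson formula implies $\varrho(N)=O(N^{2d})$. A
product of at most $N$ of the $Y_i$ has no component of degree below $-CN$,
for some constant $C$. So only the components of $Y_v$ with $|s|\le CN$
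contribute to the degree zero part of $Y_vY_w$. They are combinations of
products of $O(N)$ generators. By $\bk=1-\bb\bc$ and $\bc\bb=q\bb\bc+1-q$, they
lie in the span of the monomials $\bigotimes_p\bb^{i_p}\bc^{j_p}$ with
exponents $O(N)$. This span has dimension $O(N^{2d})$, which bounds the rank.
Theorem \ref{th:trace} supplies a formula with $d=n(n-1)/2$, and hence the
upper bound in (i).

At $q=0$, a monomial contributing to (\ref{mp}) contains, for each boson, the
projection $\bk$ and at most $|m|$ letters $\bb$. So only degrees $e=O(N)$
contribute to $\Tr(X_vX_w)$. By the proof of Theorem \ref{th:zero} we may
replace $\bF_e$ by $W_e$. Each letter lowers the degree by at most $n-1$, so
the intermediate degree between $X_v$ and $X_w$ is $O(N)$ too. The polynomials
of degree $O(N)$ in $\mathcal{P}$ form a space of dimension $O(N^{n-1})$.
Hence $\varrho(N)=O(N^{2(n-1)})$.

The matching lower bounds on $\varrho(N)$ are proved in Appendix \ref{ap:low}.
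Together with the first paragraph they give the assertions on $d$.
\end{proof}

\begin{remark}
A formula for the inhomogeneous chain specializes to the homogeneous one, so
(i) applies to every $\mu\ne1$ in \cite{KO}. It also applies at $y=x/q$, where
(\ref{zf}) is the ZF algebra of the vector representation and the trace is the
stationary state of the $n$-species asymmetric exclusion process
\cite{CDW,KOS}. Thus the number of oscillators in \cite{PEM} cannot be lowered
for $0<q<1$.
\end{remark}

\section{Summary}\label{sec:sum}
The factorization $Q(x)K_\alpha Q(y)^{-1}$ represents the ZF algebra for the
full stochastic $R$ matrix (Theorem \ref{th:zf}). Its trace is the tableau sum
(\ref{psi}), which proves the positivity conjecture of \cite{KO} with coprime
polynomials (Theorems \ref{th:trace} and \ref{th:pos}). The rank of the
stationary state grows with exponent $n(n-1)$ for $0<q<1$ and $2(n-1)$ for
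$q=0$ (Theorem \ref{th:min}). These exponents are attained on $\bF$ and on
$\mathcal{P}$ respectively.

Two smaller points are left open. We have not shown that the homogeneous
weights in Theorem \ref{th:pos} (iii) are coprime. Nor do we claim that the
operators (\ref{K0}), although of optimal size, are series of linear growth in
$n-1$ bosons.

\appendix

\section{Proof of Lemma \ref{le:comm}}\label{ap:comm}

The argument combines the pentagon identity for the quantum dilogarithm
\cite{FK} with an induction in the style of \cite{FoK}. For $j=1$ take $C_1=0$.
For $j\ge2$ put $A=U_{j-1}$, $B=U_j$ and $C_j=C=(BA-AB)/(1-q)$. We first prove
the $q$-Serre relations
\begin{align}\label{serre}
CA=qAC,\qquad BC=qCB.
\end{align}

Suppress the layer index $j-1$. With $l=j-1$ and $\bc_{l+1}=1$ we have
\begin{align*}
A=\sum_{i=1}^lp_i\bb_i,\qquad
B=\sum_{i=1}^{l+1}v_i\bk_1\cdots\bk_{i-1}\bc_i.
\end{align*}
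Here the $p_i$ and $v_i$ commute with these bosons, the $v_i$ commute with each
other and with the $p_i$, and $p_ip_{i'}=qp_{i'}p_i$ for $i<i'$. We prove
(\ref{serre}) for all expressions of this form by induction on $l$. It is
trivial for $l=0$.

Drop the index $1$ and write $A=p\bb+\bar A$ and $B=v\bc+\bk\bar B$, where
$\bar A,\bar B$ have the same form in the bosons $2,\ldots,l$. Let
$\bar C=(\bar B\bar A-\bar A\bar B)/(1-q)$. Then $p\bar A=q\bar Ap$,
$p\bar B=\bar Bp$ and $p\bar C=q\bar Cp$. From $\bc\bb-\bb\bc=(1-q)\bk$ we find
\begin{align*}
C=D\bk,\qquad D=vp-p\bb\bar B+\bar C.
\end{align*}
Moving $\bk$ to the right, we get $CA-qAC=(I_1+I_2)\bk$ and
$BC-qCB=(I_3+I_4)\bk$. By the induction hypothesis,
\begin{align*}
I_1&=q(Dp\bb-p\bb D)=(1-q)p\bb\bar C,&
I_2&=D\bar A-q\bar AD=-(1-q)p\bb\bar C,\\
I_3&=v(\bc D-D\bc)=-(1-q)vp\bk\bar B,&
I_4&=\bk\bar BD-qD\bk\bar B=(1-q)vp\bk\bar B.
\end{align*}
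This proves (\ref{serre}).

The first relation gives $BA^k=A^kB+(1-q^k)A^{k-1}C$, that is,
$BE(yA)=E(yA)(B+yC)$. Using the second relation as well,
\begin{align*}
E(xB)E(yA)=E(yA)E(xB+xyC)=E(yA)E(xyC)E(xB).
\end{align*}
Since $U_j$ involves only the layers $j-1$ and $j$, it commutes with
$Q_{j-2}(y)$, and (\ref{pent}) follows. Multiply (\ref{pent}) on the right by
$E(yU_j)$. The left side becomes $Q_j(x)Q_j(y)$, and the right side is
symmetric in $x,y$ by induction on $j$. \qed

\section{Proof of the lower bounds in Theorem \ref{th:min}}\label{ap:low}

By (\ref{mp}) we may replace $\Psi(vw)$ by $\Tr(X_vX_w)$. Put
$H=U_1+\cdots+U_{n-1}$. Up to terms of higher degree,
\begin{align}\label{lead}
X_0=1+\frac{x-y}{1-q}H,\qquad X_i=\frac{x-y}{1-q}K_i\quad(1\le i\le n).
\end{align}
Constants implicit in $O(N)$ depend only on $n$. As $\varrho$ is nondecreasing,
it suffices to prove the bounds with words of length $O(N)$.

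\subsection{The case $0<q<1$}
The $\bk_{i,j}$ are now invertible on $\bF$. We build raising and lowering
operators on the model of the action of $U_q(\mathfrak{n})$ on its PBW basis
and of Kashiwara's $q$-derivations \cite{KOY,Kas}. No result of that theory is
needed.

Put $\kappa_0=1$ and $\kappa_j=\prod_{i\le j\le l}\bk_{i,l}$ for $1\le j<n$.
Then $\kappa_jU_l=q^{\theta(j=l)}U_l\kappa_j$, and $\kappa_j$ commutes with
each $K_i$ up to a power of $q$. Define
\begin{align*}
D_j(A)=\frac{AU_j-qU_jA}{1-q},\qquad
J_{r,i}=D_rD_{r+1}\cdots D_{n-1}(K_i)\qquad(1\le i\le r\le n).
\end{align*}
Thus $J_{n,i}=K_i$, and $J_{r,i}$ has degree $i-r$.

\begin{lemma}\label{le:J}
We have $J_{r,r}=\kappa_{r-1}$. On vectors whose layers $r,\ldots,n-1$ are
empty, $J_{r,i}$ acts as $K^{(r)}_i$.
\end{lemma}
\begin{proof}
The $q$-boson relations give
\begin{align*}
D_j(K^{(j+1)}_i)=\theta(i\le j)\,K^{(j)}_i\bk_{1,j}\cdots\bk_{i-1,j}
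+\sum_{i<l\le j}K^{(j)}_l\,\bb_{l,j}K^{(j+1)}_i.
\end{align*}
Since $U_j$ commutes with the layers beyond $j$, this can be iterated. Choosing
the first term at every step yields
$K^{(r)}_i\prod_{a<i,\,l\ge r}\bk_{a,l}$, which is $\kappa_{r-1}$ for $i=r$.
Any other choice produces a factor that kills an empty layer $j\ge r$. It also
raises the species index, and an index exceeding $r$ gives zero by the time
$D_r$ has been applied. So there are no other terms when $i=r$.
\end{proof}

Call the $U_j$ $(j<n)$ {\em raising generators}, and the
$J_{r,i}\kappa_{i-1}^{-1}$ $(i<r)$ {\em lowering generators}.

\begin{lemma}\label{le:dual}
For each basis vector $a\in\bF_e$ there are a polynomial $A_a$ in the raising
generators and a polynomial $B_a$ in the lowering generators, homogeneous of
degrees $e$ and $-e$, such that $A_a|0\rangle=a$ and
$B_aa'=\theta(a=a')|0\rangle$ for all basis vectors $a'$ of degree $\le e$.
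Their monomials have at most $e$ factors.
\end{lemma}
\begin{proof}
Let $f$ be a basis vector whose layers before $j$ are empty. Then
\begin{align*}
U_jf=\bb_{j,j}f,\qquad
U_j\bb_{i,j-1}f=(1-q)\bb_{i,j}f+q\,\bb_{j,j}\bb_{i,j-1}f\quad(i<j).
\end{align*}
By induction on the first nonempty layer, every basis vector except the vacuum
lies in $\sum_jU_j\bF$. Induction on $e$ now gives $A_a$.

Let $0\ne f\in\bF_e$ with $e>0$. Let $r-1$ be the highest layer that is
occupied in some basis vector occurring in $f$, and let $i$ be a species
present there. By Lemma \ref{le:J},
$J_{r,i}\kappa_{i-1}^{-1}f=K^{(r)}_i\kappa_{i-1}^{-1}f\neq0$. So some product
of at most $e$ lowering generators takes $f$ to a nonzero multiple of the
vacuum. Such products therefore span the dual of $\bF_e$, which gives $B_a$.
\end{proof}

Call a homogeneous operator $A$ {\em available with content $\nu$} if $A$ plus
terms of higher degree is a linear combination of $X_w$'s, with all $w$ of
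content $\nu$ and of one length. Multiplication by $X_0$ increases the length
at will. Available operators can be multiplied, and the contents then add. They
can be added if they share degree and content. If $A$ is available, then so is
$[H,A]$ with the same content, as we see by commuting with $X_0$. By
(\ref{lead}), $K_i$ is available with content $\varepsilon_i$.
Write $\kappa^\nu=\kappa_0^{\nu_1}\cdots\kappa_{n-1}^{\nu_n}$.

\begin{lemma}\label{le:avail}
There is $\nu\in\Z_{\ge1}^n$ such that $\Gamma=\kappa^\nu$, and $G\Gamma$ for
every generator $G$, are available with content $\nu$.
\end{lemma}
\begin{proof}
By descending induction on $r$ we find $\xi\in\Z_{\ge0}^n$, with support
$\{r,\ldots,n\}$, such that $\kappa^\xi$ and $U_j\kappa^\xi$ for
$\max(1,r-1)\le j<n$ are available with content $\xi$. For $r=n$ take
$\xi=\varepsilon_n$, since $\kappa_{n-1}=K_n$ and
$[H,K_n]=(1-q)U_{n-1}K_n$.

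Let $\xi$ work for $r+1$. The operator $\kappa_{r-1}=J_{r,r}$ is a combination
of products containing each of $K_r,U_r,\ldots,U_{n-1}$ once. Attaching a
factor $\kappa^\xi$ to each $U_j$ shows that $\kappa_{r-1}\kappa^{(n-r)\xi}$ is
available with content $\varepsilon_r+(n-r)\xi$. Put
$\eta=\varepsilon_r+(n-r+1)\xi$. Then $\kappa^\eta$ and $U_j\kappa^\eta$ for
$j\ge r$ are available with content $\eta$. If $r\ge2$, so is
$U_{r-1}\kappa^\eta$, because
\begin{align*}
[H,\kappa^\eta]=(1-q)U_{r-1}\kappa^\eta
+\sum_{j\ge r}(1-q^{\eta_{j+1}})U_j\kappa^\eta.
\end{align*}
This completes the induction.

Take the $\xi$ obtained for $r=1$. As before, $J_{r,i}\kappa^{p\xi}$ is
available with content $\varepsilon_i+p\xi$ whenever $p\ge n-1$. This includes
$\kappa_{i-1}\kappa^{p\xi}$. Set $\nu=(1,\ldots,1)+n^2\xi$. Then $\Gamma$ is
the product of the $n$ operators $\kappa_{i-1}\kappa^{n\xi}$. Replacing the
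$i$th of them by $J_{r,i}\kappa^{n\xi}$ gives
$J_{r,i}\kappa_{i-1}^{-1}\Gamma$ up to a power of $q$. Replacing one factor
$\kappa^\xi$ by $U_j\kappa^\xi$ gives $U_j\Gamma$ in the same way.
\end{proof}

Let $\ell$ be a common length for the operators in Lemma \ref{le:avail}. Each
generator commutes with $\Gamma$ up to a power of $q$. So a product of at most
$s$ generators and $s$ factors $\Gamma$, in any order, is available with
content $s\nu$ and length $s\ell$.

For basis vectors $a,b$ of degree $\le N$, choose a combination $f_{a,b}$ of
words of content $2N\nu$ and length $2N\ell$ whose lowest term is
$A_aB_b\Gamma^{2N}$. The number of such pairs is $\asymp N^{n(n-1)}$. It
suffices to show that each nontrivial combination $f=\sum c_{a,b}f_{a,b}$ has
$\Tr(fX_w)\ne0$ for some word $w$ of length $O(N)$.

Among the pairs with $c_{a,b}\neq0$, keep those minimizing $\deg a-\deg b$, and
let $f^0$ be the sum of their terms $c_{a,b}A_aB_b\Gamma^{2N}$. Then $f$ is
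$f^0$ plus terms of higher degree. Among these pairs fix one with $\deg b$
least, and put $A=B_af^0A_b$. By Lemma \ref{le:dual},
\begin{align*}
\langle0|A|0\rangle=c_{a,b}\times
(\text{the eigenvalue of }\Gamma^{2N}\text{ on }b)\neq0.
\end{align*}
For $s\ge2N$ choose a combination $g_s$ of words of length $s\ell$ with lowest
term $A_b\Gamma^sB_a$. The degrees of the lowest terms of $f$ and $g_s$ add up
to zero, so
\begin{align*}
\Tr(fg_s)=\Tr(f^0A_b\Gamma^sB_a)=\Tr(A\Gamma^s).
\end{align*}

Label the bosons by a single index $p$ and write
$\Gamma=\prod_p\bk_p^{\gamma_p}$, where all $\gamma_p\ge1$. The diagonal part
of $A$ is a Laurent polynomial $\sum_\tau A_\tau\prod_p\bk_p^{\tau_p}$ with
$|\tau_p|\le C_1N$, for a constant $C_1\ge2$. For $s>C_1N$ we therefore have
\begin{align*}
\Tr(A\Gamma^s)=R(q^s),\qquad
R(t)=\sum_\tau\frac{A_\tau}{\prod_p(1-q^{\tau_p}t^{\gamma_p})}.
\end{align*}
The rational function $R$ is not identically zero, since
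$R(0)=\langle0|A|0\rangle$. Over the common denominator
$\prod_p\prod_{|k|\le C_1N}(1-q^kt^{\gamma_p})$ its numerator has degree
$O(N)$. The numbers $q^s$ are distinct, so $\Tr(fg_s)\neq0$ for some $s=O(N)$.
This proves the lower bound in (i). \qed

\subsection{The case $q=0$}
We first construct an operator of rank one.

\begin{lemma}\label{le:one}
If the least species in $\tau_a\in\Z_{\ge0}^n$ is $a$, for $a=1,\ldots,n$, then
$X_{\tau_1}(x,y)\cdots X_{\tau_n}(x,y)$ kills every vector of positive degree.
\end{lemma}
\begin{proof}
The case $n=1$ is vacuous. Since $Q(y)^{-1}$ does not lower the degree,
(\ref{rec}) reduces us to the operators
\begin{align*}
X'_{\beta_1}\cdots X'_{\beta_{n-1}}\,
K_{\tau_1}\bb^{\beta_1}K_{\tau_2}\cdots\bb^{\beta_{n-1}}K_{\tau_n}.
\end{align*}
The factor $K_{\tau_n}$ requires the last layer to be empty. After
$K_{\tau_{a+1}}$ has acted, that layer contains no species $\le a$. The factor
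$K_{\tau_a}$ requires its least species to be $a$. So the operator vanishes
unless the least species in each $\beta_a$ is $a$. In that case the induction
hypothesis applies to the other layers.
\end{proof}

Thus $S=X_1\cdots X_n$ has the form $|\psi\rangle\langle0|$, with
$\langle0|\psi\rangle=\Tr S$. For every word $w$,
\begin{align}\label{pad}
SX_wS=\Tr(SX_w)\,S,\qquad \Tr(SX_w)>0,
\end{align}
where the inequality follows from (\ref{psi}) and $0\le y<x$.

On $\bF'$ we have $K_nH=H'$ and $K_iH=K'_i$ for $i<n$, and $H=h_1$. By
(\ref{WH}) and induction on $n$, every vector in $W_e$ is obtained from the
vacuum by a combination of products of $O(e)$ letters $H,K_i$.

Conversely, a nonzero homogeneous vector $f$ of positive degree can be lowered
to a nonzero vector by a bounded number of these letters. If $f\notin\bF'$,
apply $K_i$, where $i$ is the least species occurring in the last layer. If
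$f\in\bF'$, use induction on $n$ and the identities just stated. Repeating this
takes $f\in W_e$ to a nonzero multiple of the vacuum in $O(e)$ letters.

Let $a,b$ run over a homogeneous basis of $\bigoplus_{e\le N}W_e$, which has
$\asymp N^{n-1}$ elements. Replace $H$ by $(X_0-1)/(x-y)$ and $K_i$ by
$X_i/(x-y)$ in the expressions just found. We obtain combinations
$\hat A_a,\hat B_a$ of words of length $O(N)$ whose lowest terms have the
properties of Lemma \ref{le:dual} within $W$. The number
$\Lambda_{a,b}=\langle0|\hat B_a\hat A_b|\psi\rangle$ vanishes if
$\deg b>\deg a$, and equals $\theta(a=b)\Tr S$ if $\deg b=\deg a$. So the
matrix $\Lambda$ is invertible. Now
\begin{align*}
\Tr\bigl((\hat A_aS\hat B_b)(\hat A_{a'}S\hat B_{b'})\bigr)
=\Lambda_{b,a'}\Lambda_{b',a},
\end{align*}
and this matrix, with rows $(a,b)$ and columns $(a',b')$, has rank
$\asymp N^{2(n-1)}$. Finally, by (\ref{pad}) each term $X_vSX_{v'}$ of
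$\hat A_aS\hat B_b$ is a positive multiple of $X_vSX_wSX_{v'}$, for any $w$.
We choose $w$ so that all these words have one basic content and one length
$O(N)$. This proves the lower bound in (ii). \qed

\end{document}
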